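# A short proof of the Garoufalidis–Levine realization theorem for homology cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Levine determined which automorphisms of a free nilpotent group are induced by homology cylinders. We reprove their theorem by writing down a Heegaard diagram. The argument takes place on a surface and uses no bordism, surgery theory, string links or induction on the nilpotency class. It also gives the least number of handles that a realizing cylinder can have.

## 1. Introduction

### 1.1. A brief summary

A homology cylinder over a surface $\Sigma$ acts on each nilpotent quotient $F/F_n$ of $F=\pi_1(\Sigma)$. The realization theorem of Garoufalidis and Levine [GL, Theorem 3] says that the only constraint on this action comes from the boundary of $\Sigma$. The surjectivity of their Johnson homomorphisms and their realization of Massey products both follow from it. We take it as the main theorem of [GL] and prove it in full. The other half of that paper, on finite type invariants, is independent of it and is not treated here.

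The proof rests on three observations.

- (a) The hypothesis writes the boundary word as a product of commutators. This describes a map $S\to\Sigma$ from a surface of higher genus, together with curves $\beta_j$ on $S$ that are sent into $F_n$.
- (b) Up to homotopy, such a map just collapses a subsurface $P\subset S$.
- (c) The $\beta_j$ span a Lagrangian summand of $H_1(P)$, so $P$ contains curves $\alpha_j$ homologically dual to them.

Then $(S,\alpha,\beta)$ is a Heegaard diagram of the required cylinder.

### 1.2. History

The proof in [GL] uses bordism over $K(F/F_n,1)$ to find a 3-manifold with the right boundary. It then repairs the homology by surgery in the manner of Kervaire and Milnor [KM], with separate arguments for the free part, for torsion with nonzero self-linking, and for the remaining 2-torsion. Turaev [T] had used a similar method for closed manifolds.

Habegger [H] gave a second proof by transferring the problem to the realization of Milnor invariants by string links [HL]. Kuno and Massuyeau [KuM] proved the graded form of the theorem (Corollary 2.1 below) by computing the Johnson homomorphisms of certain knot surgeries and comparing them with generators of the target that come from work of Levine [L]. Song [So] extended the theorem to surfaces with several boundary components. In the proof below the first manifold constructed already has the right homology, and no knowledge of the structure of the target group is needed.

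The ingredients have earlier sources. Observation (b) is a form of the classical fact that a degree one map of surfaces is homotopic to a pinch; see Zieschang [Z] and Edmonds [E]. We prove the case we need. The band sums in that proof go back to Stallings [St2] and Jaco [J]; see also [BKKLR]. The closest precedent we know for (a) is the work of Liechti and Marché [LM], who relate products of commutators to Heegaard splittings of 3-manifolds bounded by a torus. Theorem 2 is an analogue of their formula for the minimal genus. What we have not found elsewhere is the use of (b) and (c) to make the splitting a homology cylinder.

## 2. Statement of the results

### 2.1. Conventions

Homology has integer coefficients. We write $[a,b]=aba^{-1}b^{-1}$, $G_1=G$ and $G_{n+1}=[G,G_n]$. We assume $g\ge1$ and $n\ge2$, since otherwise $F/F_n$ is trivial.

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with one boundary circle, which carries the base point. Put $F=\pi_1(\Sigma)$ and $H=H_1(\Sigma)$. View $\Sigma$ as a disc with $2g$ bands. Their cores give a *standard basis* $x_1,y_1,\dots,x_g,y_g$ of $F$, in which the boundary loop is
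$$\omega=[x_1,y_1]\cdots[x_g,y_g].$$
We call the cocores of the bands the *dual arcs*. They cut $\Sigma$ into a disc, and the class of a loop is the word it spells as it crosses them. Let $\Sigma^\circ$ be a regular neighbourhood of the union of $\partial\Sigma$ and the dual arcs. It is $\Sigma$ minus an open disc.

### 2.2. Homology cylinders and realization

A *homology cylinder* is a compact oriented 3-manifold $M$ whose boundary is the union of two copies $i^+(\Sigma)$ and $i^-(\Sigma)$ of $\Sigma$, meeting along their boundary. The imbedding $i^+$ preserves orientation, $i^-$ reverses it, and both induce isomorphisms $H_*(\Sigma)\to H_*(M)$.

By Stallings' theorem [St1], a homomorphism that is bijective on $H_1$ and onto on $H_2$ is bijective on all lower central quotients. So $i^\pm$ induce isomorphisms $i^\pm_n:F/F_n\to\pi_1(M)/\pi_1(M)_n$, and one sets
$$\sigma_n(M)=(i_n^-)^{-1}\circ i_n^+ .$$
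This lies in the group $\mathrm A_0(F/F_n)$ of automorphisms of $F/F_n$ having a lift to an endomorphism $h$ of $F$ with $h(\omega)\equiv\omega \bmod F_{n+1}$.

**Theorem 1** (Garoufalidis–Levine). *Every $\phi\in \mathrm A_0(F/F_n)$ equals $\sigma_n(M)$ for some homology cylinder $M$.*

The construction turns out to be optimal in the following sense. Say that $M$ *has a splitting with $k$ handles* if it is built from a collar of $i^-(\Sigma)$ by adding $k$ 1-handles and then $k$ 2-handles.

**Theorem 2.** *An element $\phi\in\mathrm A_0(F/F_n)$ is realized by a homology cylinder having a splitting with $k$ handles if and only if, for some lift $h$ of $\phi$,*
$$\omega=\prod_{i=1}^g[h(x_i),h(y_i)]\ \prod_{j=1}^k[a_j,b_j]\qquad\text{with } a_j\in F,\ b_j\in F_n. \tag{1}$$

### 2.3. The Johnson homomorphism and Massey products

Let $\mathsf L_n(H)=F_n/F_{n+1}$ be the degree $n$ part of the free Lie ring on $H$, and let $\mathsf D_n(H)$ be the kernel of the bracket $H\otimes \mathsf L_n(H)\to \mathsf L_{n+1}(H)$. If $\sigma_n(M)=1$, then $\sigma_{n+1}(M)$ has the form $x_i\mapsto x_iu_i$, $y_i\mapsto y_iv_i$ with $u_i,v_i\in\mathsf L_n(H)$. The *Johnson homomorphism* is given by
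$$\varsigma_n(M)=\sum_i (x_i\otimes v_i-y_i\otimes u_i).$$

**Corollary 2.1** ([GL, Proposition 2.5]). *Every element of $\mathsf D_n(H)$ is a value of $\varsigma_n$.*

Next let $E$ be a free group of finite rank and $K=H_1(E)$. Let $N$ be a closed connected oriented 3-manifold, and let $p:E\to\pi_1(N)$ induce an isomorphism $E/E_n\cong\pi_1(N)/\pi_1(N)_n$. Poincaré duality and Hopf's formula give a map
$$K^*\cong H^1(N)\cong H_2(N)\longrightarrow H_2(E/E_n)\cong \mathsf L_n(K),$$
that is, an element $\mu_n(N,p)\in K\otimes\mathsf L_n(K)$. It is shown in [GL] that this element records the Massey products of length $n$ and lies in $\mathsf D_n(K)$. We use only its definition.

**Corollary 2.2** ([GL, Theorem 4, first assertion]). *Every element of $\mathsf D_n(K)$ is of the form $\mu_n(N,p)$.*

### 2.4. Plan of the proof

Section 3 contains the whole proof of Theorem 1. Section 4 deduces the other statements, and Section 5 raises two questions.

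Apart from transversality and the classification of surfaces, Section 3 uses one textbook fact.

> **(S)** Let $P$ be a compact connected oriented surface of genus $k$ with one boundary circle. Let $e_1,\dots,e_k,d_1,\dots,d_k$ be a basis of $H_1(P)$ with $e_i\cdot d_j=\delta_{ij}$ and $e_i\cdot e_j=d_i\cdot d_j=0$. Then the $e_j$ are represented by disjoint simple closed curves, compression along which turns $P$ into a disc.

This is the surjectivity of the mapping class group onto $\mathrm{Sp}(2k,\mathbb Z)$ [FM, Theorem 6.4], applied to a standard system of curves on $P$ capped off by a disc.

## 3. The Heegaard diagram

**Lemma 3.1.** *Let $S$ be a compact connected oriented surface of genus $g+k$ with one boundary circle, and let $f:\pi_1(S)\to F$ send the boundary loop to $\omega$. Then $S=\Sigma^\circ\cup P$, compatibly with orientations and base points, where $P$ is a surface of genus $k$ glued in place of the missing disc. Moreover $f$ is induced by a map $S\to\Sigma$ that is the identity on $\Sigma^\circ$ and sends $P$ into that disc.*

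*Proof.* Consider finite systems $C$ of disjoint circles and proper arcs in $S$, each co-oriented and labelled by one of the $x_i,y_i$. A based loop transverse to $C$ spells a word. Call $C$ a *picture* of $f$ if this word always represents the image of the loop under $f$, and if $\partial S$ spells $\omega$ letter for letter.

Pictures exist. Represent $f$ by a map from $S$ to a wedge of $2g$ circles whose restriction to $\partial S$ is the edge path $\omega$. Make it transverse to the midpoints of the edges and take their preimages. Now fix a picture $C$ with as few circles as possible.

Each generator occurs exactly twice in $\omega$, so $C$ has exactly one arc with each label. The ends of these arcs are arranged on $\partial S$ just as the ends of the dual arcs are on $\partial\Sigma$. A thin neighbourhood of $\partial S$ and the arcs is an oriented annulus with $2g$ bands, and is determined by this arrangement. We may therefore identify it with $\Sigma^\circ$, matching the arcs of $C$ with the dual arcs. The rest of $S$ is a surface $P$ with one boundary circle, so $P$ is connected and has genus $k$.

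Suppose that $C$ contains a circle. The component $U$ of $S\setminus C$ containing $\partial P$ borders on both sides of every arc. Since $P$ is connected, $U$ also borders on some circle, with label $z$, say. Join this circle to the arc labelled $z$ by a simple path through $U$, choosing the side of the arc so that the path meets both from the positive side or both from the negative side.

The band sum along this path respects co-orientations and absorbs the circle into the arc. A loop that crosses the band only acquires a syllable $zz^{-1}$ or $z^{-1}z$. So we obtain a picture of $f$ with fewer circles, a contradiction.

Thus $C$ consists of the dual arcs alone. It is then also a picture of the homomorphism induced by the map in the statement, so that homomorphism is $f$. ∎

*Proof (of Theorem 1).* **Step 1: the upper curves.** Choose a lift $h$ of $\phi$ with $h(\omega)^{-1}\omega\in F_{n+1}$. The commutators $[a,b]$ with $a\in F$ and $b\in F_n$ generate $F_{n+1}$. They form a set closed under inversion, because $[a,b]^{-1}=[bab^{-1},b^{-1}]$. Hence (1) holds for some $k$.

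Let $S$ be a surface of genus $g+k$ with one boundary circle and standard basis
$$X_1,Y_1,\dots,X_g,Y_g,A_1,B_1,\dots,A_k,B_k.$$
Define $f:\pi_1(S)\to F$ by
$$X_i\mapsto h(x_i),\qquad Y_i\mapsto h(y_i),\qquad A_j\mapsto a_j,\qquad B_j\mapsto b_j .$$
By (1), $f$ sends the boundary loop to $\omega$.

In each of the last $k$ handles of $S$ take the simple closed curve $\beta_j$ parallel to $B_j$, oriented so that $A_i\cdot\beta_j=\delta_{ij}$. Compression along these disjoint curves turns $S$ into a copy of $\Sigma$ with standard basis $X_i,Y_i$.

**Step 2: the lower curves.** Write $S=\Sigma^\circ\cup P$ as in Lemma 3.1. Then $H_1(S)=H\oplus H_1(P)$, the summands are orthogonal for the intersection form, and $f_*$ is the projection onto $H$. Since $b_j\in F_n\subset F_2$, the class of $\beta_j$ lies in $\ker f_*=H_1(P)$.

Let $c_i$ be the component of $[A_i]$ in $H_1(P)$. By orthogonality $c_i\cdot\beta_j=\delta_{ij}$. As $\beta_i\cdot\beta_j=0$, the classes
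$$e_i=c_i+\sum_{l<i}(c_i\cdot c_l)\,[\beta_l]$$
satisfy $e_i\cdot\beta_j=\delta_{ij}$ and $e_i\cdot e_j=0$. The $2k$ classes $e_j,[\beta_j]$ have a unimodular intersection matrix, so they are a basis of $H_1(P)\cong\mathbb Z^{2k}$.

By (S), the $e_j$ are represented by disjoint curves $\alpha_j\subset P$, compression along which turns $S$ into $\Sigma^\circ\cup\text{disc}=\Sigma$. These curves lie in $P$, so $f$ kills them.

**Step 3: the cylinder.** Form $M$ from $[0,1]\times S$ by attaching 2-handles along the curves $0\times\alpha_j$ and $1\times\beta_j$, and shrinking the side $[0,1]\times\partial S$ to $\partial S$. Step 1 identifies the top of $M$ with $\Sigma$, and Step 2 does the same for the bottom. These identifications are $i^+$ and $i^-$.

Up to homotopy, $M$ is $S$ with 2-cells attached along the $\alpha_j$ and $\beta_j$. Modulo $F_n$, the homomorphism $f$ kills all these curves, so it induces $\rho:\pi_1(M)\to F/F_n$. Let $q:F\to F/F_n$ be the projection. Evaluating on the basis loops, which lie in $\Sigma^\circ$ for $i^-$ and are the $X_i,Y_i$ for $i^+$, we get
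$$\rho\circ i^-_*=q,\qquad \rho\circ i^+_*=q\circ h=\phi\circ q. \tag{2}$$

The classes of the attaching curves form a basis of $\ker f_*$. Hence $H_m(M)=0$ for $m\ge 2$, and $\rho$ induces an isomorphism $H_1(M)\to H$. By (2), both $i^-$ and $i^+$ are then homology isomorphisms, so $M$ is a homology cylinder. The first equation in (2) shows that $\rho$ induces $(i_n^-)^{-1}$, and the second then gives $\sigma_n(M)=\phi$. ∎

**Remark 3.2.** Nilpotence played no part in the construction. Let $R\subset F_2$ be any normal subgroup of $F$, with projection $q:F\to F/R$. Let $h$ be an endomorphism of $F$ that is invertible on $H$ and satisfies $h(\omega)\equiv\omega \bmod [F,R]$. The same three steps give a homology cylinder $M$ and $\rho:\pi_1(M)\to F/R$ with $\rho\, i^-_*=q$ and $\rho\, i_*^+=q\,h$.

## 4. Consequences

### 4.1. Counting handles

*Proof (of Theorem 2).* Given (1), the cylinder of Section 3 has a splitting with $k$ handles, since its lower 2-handles are 1-handles when viewed from the bottom.

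Conversely, suppose that $\sigma_n(M)=\phi$ and that $M$ has such a splitting. Let $W$ be the union of the collar and the 1-handles, and let $S$ be the top of $W$. Then $\pi_1(W)$ is the free product of $F$, included by $i^-$, with a free group. Let $\rho:\pi_1(M)\to F/F_n$ be given by $(i_n^-)^{-1}$. Its pullback to $\pi_1(W)$ lifts to a retraction $\pi_1(W)\to F$. The composite $f:\pi_1(S)\to\pi_1(W)\to F$ sends the boundary loop to $\omega$.

Viewed from the top, $S$ is $i^+(\Sigma)$ with $k$ tubes added, and the meridians of these tubes bound discs in $M$. An isotopy moves the feet of the tubes into a small disc. So $S$ has a standard basis $X_i,Y_i,A_j,B_j$ such that $X_i=i^+_*(x_i)$, $Y_i=i^+_*(y_i)$ and $B_j=1$ in $\pi_1(M)$.

It follows that $f(B_j)\in F_n$, and that $h(x_i)=f(X_i)$, $h(y_i)=f(Y_i)$ defines a lift of $\phi$. Applying $f$ to the boundary word of $S$ gives (1). ∎

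### 4.2. The Johnson homomorphism and Massey products

The two deductions below follow the lines of [GL] and are included for completeness.

*Proof (of Corollary 2.1).* Write the given element of $\mathsf D_n(H)$ as $\theta=\sum_i(x_i\otimes v_i-y_i\otimes u_i)$, with representatives $u_i,v_i\in F_n$. Put $h(x_i)=x_iu_i$ and $h(y_i)=y_iv_i$. Then $h$ is the identity on each $F_m/F_{m+1}$, so it induces an automorphism of $F/F_{n+1}$. Also
$$h(\omega)\equiv\omega\prod_i[x_i,v_i][u_i,y_i] \mod F_{n+2}.$$
The product on the right represents the bracket of $\theta$, which is zero. So the automorphism lies in $\mathrm A_0(F/F_{n+1})$. Theorem 1 realizes it by a cylinder $M$, and $\varsigma_n(M)=\theta$. ∎

*Proof (of Corollary 2.2).* Identify $E$ with the subgroup of $F$ generated by $y_1,\dots,y_g$, and write the given element as $\theta=\sum_i y_i\otimes\lambda_i$ with $\lambda_i\in E_n$. The previous proof, with $u_i=\lambda_i$ and $v_i=1$, gives a cylinder $M$ and $\rho:\pi_1(M)\to F/F_{n+1}$ such that $\rho\, i^-_*$ is the projection and
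$$\rho\, i^+_*(x_i)=x_i\lambda_i,\qquad \rho\, i^+_*(y_i)=y_i .$$

Attach 2-handles to $M$ along the curves $i^-(x_i)$ to get $V$. Setting the $x_i$ equal to $1$ turns $\rho$ into a map $\rho':\pi_1(V)\to E/E_{n+1}$, which is an isomorphism on $H_1$ and sends $i^+_*(x_i)$ to $\lambda_i$.

Close up $V$ by a handlebody with meridians $i^+(x_i)$ to get $N$, and let $p:E\to\pi_1(N)$ be induced by $i^-$. The map $p$ is onto on $H_1$, hence on nilpotent quotients. Since $\lambda_i\in E_n$, the map $\rho'$ descends to $\pi_1(N)\to E/E_n$, and its composite with $p$ is the projection. So $p$ induces an isomorphism $E/E_n\cong\pi_1(N)/\pi_1(N)_n$.

The curve $i^+(x_i)$ is null-homologous in $V$, so it is a product $\prod_l[s_l,t_l]$ in $\pi_1(V)$. Cap the corresponding singular surface in $V$ with the $i$th meridian disc to get $z_i\in H_2(N)$. By Hopf's formula, its image in $E_n/E_{n+1}$ is $\prod_l[\rho'(s_l),\rho'(t_l)]=\lambda_i$.

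The curves $i^+(y_j)$ represent the basis $y_j$ of $H_1(N)=K$. Pushing them into the handlebody shows that $z_i\cdot y_j=\varepsilon\delta_{ij}$, with a sign $\varepsilon$ independent of $i$. Hence $\mu_n(N,p)=\varepsilon\theta$. If $\varepsilon=-1$, reverse the orientation of $N$. ∎

## 5. Questions

By Theorem 2, one can take $k=0$ in (1) exactly when $\phi$ comes from a diffeomorphism of $\Sigma$.

**Question 1.** Do the known obstructions to realizing $\phi$ by a diffeomorphism yield lower bounds for $k$ beyond $k\ge1$?

**Question 2.** Can the argument of Section 3 be adapted to prove Song's theorem [So] for surfaces with several boundary components?
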